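\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\jac}{\mathcal{S}}
\newcommand{\s}{\mathsf{s}}
\renewcommand{\t}{\mathsf{t}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\unit}{\mathsf{1}}
\newcommand{\inner}{\mathbin{\lrcorner}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\id}{id}

\title[Integrating Heisenberg-Poisson manifolds]{Integrating Heisenberg-Poisson Manifolds by a Lifting Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

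\begin{abstract}
This paper gives a short proof of Hawkins' theorem that the double explosion of a contact groupoid is a symplectic groupoid integrating the Heisenberg-Poisson manifold of its base. I characterize the double explosion by a lifting property, stated in terms of the pullback of the contact form. Because that form is multiplicative, the groupoid operations lift, and because lifts are unique, they satisfy the groupoid axioms. The same argument covers Poisson and Jacobi manifolds, and does not require the groupoid to be Hausdorff.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The multiples $\hbar\Pi$ of a Poisson structure on $M$ form one Poisson structure on $M\times\R$. This is Weinstein's Heisenberg-Poisson manifold \cite{wei2}. Hawkins \cite{haw} uses a symplectic groupoid over it to explain how geometric quantization selects the allowed values of Planck's constant.

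That groupoid comes from a contact groupoid $(\jac,\theta)$ over $M$. Away from $\hbar=0$, it is the product of $\jac$ with the nonzero reals, and its symplectic form is $-d(\theta/\hbar)$. The part at $\hbar=0$ is supplied by a \emph{double explosion}, which magnifies $\jac$ around its units by $\hbar^{-1}$ along the contact hyperplanes and by $\hbar^{-2}$ across them. Weinstein introduced this construction to treat symplectic $M$. Hawkins proved that it works for Poisson manifolds \cite[Thm.~2.10]{haw} and for Jacobi manifolds \cite[Thm.~A.3]{haw}.

The difficulty is to extend the groupoid structure smoothly to $\hbar=0$. In \cite{haw}, explosion is first made into a functor. The Jacobian of an exploded map is computed to see that suitable submersions are preserved, and the explosions of the spaces of composable pairs and triples are identified with fiber products. The Jacobi case then needs a family of rescaling maps and a new verification of the axioms. Much more general results on deformation groupoids are now available: Mohsen \cite{moh} iterates the deformation to the normal cone, and Hudson \cite{hud} and Loizides \cite{loi} use multiplicative weightings. The proofs in \cite{moh,loi} also begin by constructing a functor and studying its effect on fiber products.

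I will show that for contact groupoids these steps can be omitted. Only $\jac$ itself is exploded. A map $(f,h)$ into $\jac\times\R$, with $0$ a regular value of $h$, lifts to the explosion exactly when
\[
f\in M \quad\text{and}\quad f^*\theta=0 \qquad\text{wherever } h=0 .
\]
This follows by dividing by $h$ twice. The multiplicativity of $\theta$ says that the condition is preserved by products, so the multiplication lifts.

Obtaining a group law from the universal property of a blow-up is an old idea. It is how N\'eron blowups of group schemes are treated \cite[\S3.2]{blr}, \cite{mrr}, and Gualtieri and Li \cite[\S2.3]{g-l} use a lifting criterion in this way to blow up Lie groupoids. For curves, the condition above appears in Mohsen's description of the fiber at $0$ \cite{moh}. What I add is the use of this condition on $f^*\theta$ as a universal property for the double explosion, which reduces the groupoid part of Hawkins' theorem to the defining identity of a contact groupoid.

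\subsection{Background}
The conventions follow \cite{haw}. Manifolds need not be Hausdorff, but the base of a Lie groupoid and the fibers of its target map must be. The structure maps are $\s$, $\t$, $\unit$, $\inv$ and $\m$, with subscripts when needed. The product $gg'$ is defined when $\s g=\t g'$, and $\jac_k$ is the manifold of composable $k$-tuples in $\jac$. The base is identified with the submanifold of units. I write $\R_*=\R\smallsetminus\{0\}$.

For a bivector $\pi$, let $\#_\pi\xi=\pi(\xi,\cdot\,)$. The Poisson bivector of a symplectic form $\omega$ is fixed by $(\#_\pi\xi)\inner\omega=\xi$. (For the opposite convention, change the sign of $\omega$ below.)

\begin{definition}
A \emph{symplectic groupoid} is a Lie groupoid with a symplectic form that is \emph{multiplicative}: $\m^*\omega=\pr_1^*\omega+\pr_2^*\omega$. It \emph{integrates} a Poisson structure on its base if it is $\s$-connected and $\t$ is a Poisson map.
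\end{definition}

\begin{definition}
A \emph{Jacobi structure} on $M$ is a bivector field $\Lambda$ and a vector field $R$ with $[\Lambda,\Lambda]=2R\wedge\Lambda$ and $[\Lambda,R]=0$. Its \emph{Heisenberg-Poisson manifold} is
\[
\Hei(M,\Lambda,R)=\bigl(M\times\R,\ \hbar\Lambda-\hbar^2\partial_\hbar\wedge R\bigr).
\]
A Poisson structure is the case $R=0$, and then $\Hei(M,\Pi)=(M\times\R,\hbar\Pi)$.
\end{definition}

A contact form $\theta$ has a Jacobi structure $(\Lambda_\theta,R_\theta)$, where $R_\theta$ is the Reeb vector field and
\begin{equation}\label{contact Jacobi}
\theta(\#_{\Lambda_\theta}\xi)=0,\qquad
\xi=\xi(R_\theta)\,\theta-(\#_{\Lambda_\theta}\xi)\inner d\theta .
\end{equation}

\begin{definition}
A \emph{contact groupoid} is a Lie groupoid $\jac$ with a contact form $\theta$ and a smooth function $r$, such that
\begin{equation}\label{mult}
(f\cdot f')^*\theta=f^*\theta+e^{r\circ f}\,f'^*\theta
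\end{equation}
for all smooth maps $f,f':N\to\jac$ with $\s\circ f=\t\circ f'$. Here the dot is the pointwise product; it is equivalent to require \eqref{mult} for $f=\pr_1$ and $f'=\pr_2$. The groupoid is \emph{strict} if $r=0$. It \emph{integrates} $(M,\Lambda,R)$ if it is an $\s$-connected groupoid over $M$ and $\t$ pushes $(\Lambda_\theta,R_\theta)$ forward to $(\Lambda,R)$.
\end{definition}

Taking first $f=f'=\unit$ and then $f'=\inv\circ f$ in \eqref{mult} gives
\begin{equation}\label{unit inverse}
\unit^*\theta=0,\qquad (\inv\circ f)^*\theta=-e^{-r\circ f}f^*\theta .
\end{equation}
Applying \eqref{mult} to the two bracketings of a triple product, and comparing the coefficients of the nowhere vanishing form $\pr_3^*\theta$, gives $r(gg')=r(g)+r(g')$.

I will use two textbook facts. The first is \emph{Hadamard's lemma}: if $0$ is a regular value of $h$, then a smooth function vanishing on $h^{-1}(0)$ is $h$ times a unique smooth function.

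The second is \emph{Darboux's theorem for Legendrian submanifolds}: if $\theta$ is a contact form in dimension $2n+1$ and pulls back to $0$ on an $n$-dimensional submanifold $M$, then each point of $M$ lies in a chart with
\begin{equation}\label{Darboux}
\theta=dz+y_i\,dx^i,\qquad M=\{y=z=0\}.
\end{equation}
To recall why, $M$ is locally a Lagrangian submanifold of the local space of Reeb orbits. The Lagrangian neighborhood theorem \cite{wei1} gives coordinates on that space with $d\theta=dy_i\wedge dx^i$ and $y|_M=0$. Take $z$ to be the primitive of $\theta-y_i\,dx^i$ that vanishes on $M$. Since $dz(R_\theta)=1$, this completes the chart.

\subsection{Outline}
Section~\ref{HP} contains the proof. I review the groupoid over $\hbar\neq0$, construct the explosion with its lifting property, and then lift the groupoid structure, arriving at Theorem~\ref{main}. In Section~\ref{Poisson}, I specialize to Poisson manifolds and match the result with the formulation in \cite{haw}.

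\section{Heisenberg-Poisson manifolds}\label{HP}
Fix a contact groupoid $(\jac,\theta,r)$ integrating $(M,\Lambda,R)$, and let $n=\dim M$.

\subsection{Symplectization}
Since $r$ is additive, $\G:=\jac\times\R$ is a Lie groupoid over $M\times\R$, with
\begin{gather*}
\t_\G(g,\hbar)=(\t g,\hbar),\qquad \s_\G(g,\hbar)=(\s g,e^{-r(g)}\hbar),\\
(g,\hbar)\cdot(g',e^{-r(g)}\hbar)=(gg',\hbar),\qquad
\inv_\G(g,\hbar)=(g^{-1},e^{-r(g)}\hbar).
\end{gather*}
Let $\G_*=\jac\times\R_*$. The following is well known (see \cite[\S2]{c-z}); the proof is included to fix the signs.

\begin{lem}\label{Symplectization}
The form $\omega=-d(\theta/\hbar)$ makes $\G_*$ a symplectic groupoid whose target is a Poisson map to $\Hei(M,\Lambda,R)$. In particular, $\dim\jac=2n+1$.
\end{lem}
\begin{proof}
Dividing \eqref{mult} by the $\hbar$ coordinate of the first factor shows that $\theta/\hbar$ is multiplicative, hence so is
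$\omega=\hbar^{-2}d\hbar\wedge\theta-\hbar^{-1}d\theta$. For $\xi\in T^*\jac$, eq.~\eqref{contact Jacobi} gives
\[
\bigl(\hbar\,\#_{\Lambda_\theta}\xi+\hbar^2\xi(R_\theta)\,\partial_\hbar\bigr)\inner\omega=\xi,
\qquad (-\hbar^2R_\theta)\inner\omega=d\hbar .
\]
So $\omega$ is symplectic, with bivector $\hbar\Lambda_\theta-\hbar^2\partial_\hbar\wedge R_\theta$. The map $\t_\G=\t\times\id$ pushes this forward to $\hbar\Lambda-\hbar^2\partial_\hbar\wedge R$. Finally, a symplectic groupoid has twice the dimension of its base, because its units and the graph of its multiplication are both isotropic.
\end{proof}

With \eqref{unit inverse}, this shows that $M\subset\jac$ is Legendrian.

\subsection{Explosions}
\begin{definition}
A smooth map $F=(f,h):N\to\G$ is \emph{admissible} if, at each $p\in N$ with $h(p)=0$,
\[
dh_p\neq0,\qquad f(p)\in M,\qquad (f^*\theta)_p=0 .
\]
\end{definition}
The last condition applies to all of $T_pN$, including the direction transverse to $h^{-1}(0)$.

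\begin{definition}
A chart $(x,y,z)\in\R^n\times\R^n\times\R$ on $U\subseteq\jac$ is \emph{adapted} if $M\cap U=\{y=z=0\}$ and, at the points of $M\cap U$, $\theta=a\,dz$ for some (nowhere zero) function $a$. For such a chart, let
\begin{gather*}
\Gamma_U=\{(x,Y,Z,\hbar)\in\R^{2n+2}\mid (x,\hbar Y,\hbar^2Z)\in U\},\\
\beta_U:\Gamma_U\to U\times\R,\qquad \beta_U(x,Y,Z,\hbar)=(x,\hbar Y,\hbar^2Z,\hbar).
\end{gather*}
\end{definition}
The Darboux charts \eqref{Darboux} are adapted, so adapted charts cover $M$.

\begin{lem}\label{Lifting}
There are a manifold $\Gamma$ and an admissible map $\beta:\Gamma\to\G$ such that every admissible map $F:N\to\G$ has a unique \emph{lift}: a smooth map $\tilde F:N\to\Gamma$ with $\beta\circ\tilde F=F$. Over $\G_*$, the map $\beta$ is a diffeomorphism. Over $U\times\R$, for any adapted chart $U$, it is $\beta_U$.
\end{lem}
\begin{proof}
First, let $F=(f,h):N\to U\times\R$ be smooth, with $dh\neq0$ on $N_0=h^{-1}(0)$. By Hadamard's lemma, $f(N_0)\subseteq M$ if and only if
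\[
y\circ f=hY,\qquad z\circ f=hW
\]
for some smooth $Y$ and $W$. In that case, for $p\in N_0$,
\[
(f^*\theta)_p=a(f(p))\,d(hW)_p=a(f(p))\,W(p)\,dh_p .
\]
This vanishes for all $p\in N_0$ if and only if $W=hZ$ for some smooth $Z$. Thus $F$ is admissible if and only if it factors as
\[
F=\beta_U\circ(x\circ f,Y,Z,h),
\]
and the factorization is unique. In particular, $\beta_U$ is admissible.

It remains to glue. Call an admissible map into an open set $O\subseteq\G$ \emph{universal over $O$} if every admissible map into $O$ factors through it uniquely. We have just seen that $\beta_U$ is universal over $U\times\R$, and the identity is universal over $\G_*$. A universal map remains so when restricted over a smaller open set, and two universal maps over the same set are related by a unique diffeomorphism. This identifies the pieces $\Gamma_U$ and $\G_*$ over their overlaps, and uniqueness gives the cocycle condition. Gluing them defines $\Gamma$ and $\beta$. (Countably many pieces suffice to cover $\Gamma$.)

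An admissible map takes values in the union of $\G_*$ and the sets $U\times\R$. It therefore has unique local lifts, and these fit together.
\end{proof}

\begin{remark}
This $\Gamma$ is the double explosion $\EE(\jac,M,\theta^\perp)$ of \cite{wei2,haw}, where $\theta^\perp$ is the kernel of $\theta$ in the normal bundle of $M$. Indeed, that manifold is defined by gluing the same pieces, and the gluing maps are determined by their restrictions to $\hbar\neq0$.
\end{remark}

\subsection{Integration}
\begin{lem}\label{Closure}
The unit map of $\G$ is admissible. If $F,F':N\to\G$ are admissible, then so are $\inv_\G\circ F$, the pointwise product $F\cdot F'$ (when defined), and $F\circ q$ for any submersion $q$.
\end{lem}
\begin{proof}
The unit map $\unit\times\id_\R$ is admissible because $\unit^*\theta=0$. Write $F=(f,h)$ and $F'=(f',h')$. Composability implies $h'=e^{-r\circ f}h$, so $h$ and $h'$ vanish at the same points. At such a point, $f$ and $f'$ are units, hence so is $f\cdot f'$, and $(f\cdot f')^*\theta=0$ by \eqref{mult}. Thus $F\cdot F'=(f\cdot f',h)$ is admissible. For $\inv_\G\circ F=(\inv\circ f,e^{-r\circ f}h)$, use \eqref{unit inverse} instead. The last claim is the chain rule.
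\end{proof}

\begin{lem}\label{Groupoid}
There is a unique Lie groupoid structure on $\Gamma$ over $M\times\R$ for which $\beta$ is a base-preserving homomorphism. It is $\s$-connected.
\end{lem}
\begin{proof}
We must take $\s_\Gamma=\s_\G\circ\beta$ and $\t_\Gamma=\t_\G\circ\beta$. These are submersions where $\hbar\neq0$. They are also submersions where $\hbar=0$, because in $\Gamma_U$ both send $(x,Y,Z,0)$ to $(x,0)$, and both pull $\hbar$ back to $\hbar$ times a nowhere zero function. So the sets $\Gamma_2$ and $\Gamma_3$ of composable pairs and triples are manifolds, and their projections $\pr_i$ to $\Gamma$ are submersions.

Put $\beta_i=\beta\circ\pr_i$. By Lemma~\ref{Closure}, the three maps
\[
\unit_\G:M\times\R\to\G,\qquad \inv_\G\circ\beta:\Gamma\to\G,\qquad \beta_1\cdot\beta_2:\Gamma_2\to\G
\]
are admissible. Define $\unit_\Gamma$, $\inv_\Gamma$ and $\m_\Gamma$ to be their lifts. This is the only choice for which $\beta$ preserves the operations.

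The axioms about sources and targets hold because they hold in $\G$. Each remaining axiom equates two lifts of one map into $\G$. That map is $\beta_1\cdot\beta_2\cdot\beta_3$ for associativity, $\beta$ for the unit laws, and $\beta\cdot(\inv_\G\circ\beta)$ or $(\inv_\G\circ\beta)\cdot\beta$ for the inverse laws. All of these are admissible by Lemma~\ref{Closure}, so the two lifts are equal.

The $\t_\Gamma$-fiber over $(x,\hbar)$ is a copy of $\t^{-1}(x)$ if $\hbar\neq0$, and is the space $\R^{n+1}$ of all $(Y,Z)$ if $\hbar=0$. These fibers are Hausdorff and connected, and inversion carries them to the $\s_\Gamma$-fibers.
\end{proof}

\begin{thm}\label{main}
The form $\theta/\hbar$ on $\G_*$ extends to a smooth form $\lambda$ on $\Gamma$. With $\omega_\Gamma=-d\lambda$, the groupoid $\Gamma$ is a symplectic groupoid integrating $\Hei(M,\Lambda,R)$.
\end{thm}
\begin{proof}
Let $U$ be a Darboux chart \eqref{Darboux}. Substituting $y=\hbar Y$ and $z=\hbar^2Z$ gives, on $\Gamma_U$,
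\[
\lambda=Y_i\,dx^i+\hbar\,dZ+2Z\,d\hbar,\qquad
\omega_\Gamma=dx^i\wedge dY_i+d\hbar\wedge dZ .
\]
These charts and $\G_*$ cover $\Gamma$, so $\lambda$ is smooth and $\omega_\Gamma$ is symplectic.

That $\omega_\Gamma$ is multiplicative is an identity between smooth forms on $\Gamma_2$. That $\t_\Gamma$ is Poisson is the identity $\{\t_\Gamma^*u,\t_\Gamma^*v\}=\t_\Gamma^*\{u,v\}$ between smooth functions on $\Gamma$. By Lemma~\ref{Symplectization}, these hold where $\hbar\circ\pr_1\neq0$ and $\hbar\neq0$, respectively. Both sets are dense, since $\hbar\circ\pr_1$ and $\hbar$ are submersions. The identities therefore hold everywhere.
\end{proof}

\begin{remark}
The two formulas in this proof appear in \cite[\S4.1]{haw} for a constant Poisson structure. By Darboux's theorem they describe every case, and so they replace the volume computation used there to prove nondegeneracy.
\end{remark}

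\section{The Poisson case}\label{Poisson}
In \cite{haw}, a strict contact groupoid is said to integrate a Poisson manifold $(M,\Pi)$ if it is $\s$-connected and
\begin{equation}\label{Poisson condition}
X\inner d\theta=-\t^*\xi\ \implies\ T\t(X)=\#_\Pi\xi .
\end{equation}
The normal bundle of $M$ is identified with $T^*M\oplus\R$ in such a way that $\theta$ is the second component, so $\theta^\perp=T^*M$.

\begin{cor}\label{Poisson cor}
If a strict contact groupoid $(\jac,\theta)$ integrates $(M,\Pi)$, then $\EE(\jac,M,T^*M)$, with the form $-d(\theta/\hbar)$ extended smoothly, is a symplectic groupoid integrating $\Hei(M,\Pi)$.
\end{cor}
\begin{proof}
Taking $\xi=0$ and $X=R_\theta$ in \eqref{Poisson condition} gives $T\t(R_\theta)=0$. By \eqref{contact Jacobi}, $X=\#_{\Lambda_\theta}\t^*\xi$ then satisfies the hypothesis of \eqref{Poisson condition} for any $\xi$, so $\t$ pushes $\Lambda_\theta$ forward to $\Pi$. Apply Theorem~\ref{main} with $(\Lambda,R)=(\Pi,0)$.
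\end{proof}

\begin{remark}
The structure maps in \cite{haw} are explosions of those of $\jac$, composed with rescalings of $\hbar$ in the Jacobi case. By their definition, $\beta$ intertwines them with the structure maps of $\G$, so they are the lifts in Lemma~\ref{Groupoid}. The symplectic potential used there is $\lambda$. Corollary~\ref{Poisson cor} and Theorem~\ref{main} are thus Theorems~2.10 and~A.3 of \cite{haw}, with the same manifold, groupoid operations and symplectic form.
\end{remark}

\end{document}
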